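\documentclass[a4paper,12pt,numbers=endperiod,abstract=on]{scrartcl}

\usepackage[american]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Add}{\mathcal{A}^{\ast\ast}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
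\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\fu}{\mathsf{u}}
\newcommand{\fw}{\mathsf{w}}
\newcommand{\au}{\alpha^{(\fu)}}
\newcommand{\aw}{\alpha^{(\fw)}}
\newcommand{\su}{\mathrm{s}}
\newcommand{\cs}{\mathrm{c}}
\newcommand{\slot}{\,\cdot\,}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\title{{\Large Disjointness of ergodic and KMS states in different inertial frames and the non-thermalization of moving detectors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Passegger and Verch showed that two distinct states of a local, translation-covariant quantum field theory, stationary in different inertial frames, are disjoint if both are primary, mixing, and have separating GNS vectors. We prove that ergodicity alone suffices, under their standing convention that Hilbert spaces are separable. This is one case of a theorem that also covers arbitrary Kubo-Martin-Schwinger (KMS) states and identifies the exact obstruction to their disjointness. For a non-trivial Poincar\'e-covariant theory with simple quasi-local algebra in at least two space dimensions, all KMS states belonging to different frames turn out to be disjoint, without any assumption on the states. Examples mark the limits of these results. Finally, we show that the coupled system of a free scalar heat bath and an Unruh-DeWitt detector moving through it does not thermalize, for any strength and smearing function of the monopole coupling. Every late-time limit state is disjoint from the equilibrium states of the detector's rest frame.
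\bigskip

\noindent {\footnotesize 2020 \textit{Mathematics Subject Classification}: 46L60, 81T05, 82B10, 82C10}
\end{abstract}

\section{Introduction}
\label{sec:intro}

An infinite quantum system is in thermal equilibrium when its state obeys the Kubo-Martin-Schwinger (KMS) condition \cite{HHW67,BR97}. The condition refers to a time evolution, and a quantum field theory on Minkowski spacetime has one for each inertial frame. Ojima found that KMS states cannot be invariant under Lorentz boosts \cite{Oji86}, and he proposed to view the rest frame as a macroscopic order parameter \cite{Oji04}. Sewell proved that one state cannot be KMS in two frames if translations act non-trivially in its Gelfand-Naimark-Segal (GNS) representation \cite{Sew08}. An order parameter should do more than tell states apart, however. States with different values of it should be \emph{disjoint}, so that no excitation of one is an excitation of the other.\medskip

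To our knowledge, the strongest general result of this kind is due to Passegger \& Verch \cite[Thm.~3.4]{PV25a}. They consider two distinct states that are stationary in different frames, and obtain disjointness from three assumptions on each state: it is primary, it is mixing in time, and its GNS vector is separating. For KMS states the third assumption is automatic. The first two are verified in \cite{PV25a} for the quasi-free KMS states of the free scalar field. Primarity excludes mixtures of phases, and mixing in time is very hard to establish in the presence of interactions.

The question has a dynamical counterpart. A small system that rests in a heat bath returns to equilibrium together with the bath under suitable weak couplings \cite{JP96,BFS00}. For an Unruh-DeWitt detector that moves through the bath, transition rates \cite{CM95,PV25b} and master equations \cite{PA20} point to a different behavior. It is argued in \cite[Sec.~5.4]{PV25a} that disjointness should prevent thermalization of the coupled system. As stressed there, this is not a proof, because a state can leave its folium in the limit of infinite time. Thermalization under strong or finely tuned couplings was left as an open possibility.\medskip

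We prove three results. The first is that two distinct states which are \emph{ergodic} in different frames are disjoint (Theorem~\ref{thm:main}). Ergodicity means that the GNS vector is the only time-invariant vector up to a scalar. Thus primarity and the separating property are removed, and mixing is weakened. The same theorem treats states that are not ergodic, provided they are KMS or weakly asymptotically abelian in time. Two such states can fail to be disjoint only by having a common convex component.

The second result concerns arbitrary KMS states with inverse temperatures $\beta,\beta'$ in frames with time directions $\fu,\fw$. The only obstruction to their disjointness is a subrepresentation in which the translations along $\beta\fu-\beta'\fw$ act trivially (Theorem~\ref{thm:kms}). This is ruled out by properties of the algebra alone (Corollary~\ref{cor:kms}).

The third result is that disjointness survives the limit of infinite time (Theorem~\ref{thm:detector}). It excludes thermalization in the monopole model of \cite{PV25a} at every coupling strength. It also holds in general theories for bounded couplings with integrable commutators.\medskip

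The main idea is to compare states conditionally on the classical observables, that is, through their conditional expectations onto the center. We glue the conditional expectations of the translates of each state and average the two resulting maps against one common invariant measure. This produces two states that are invariant under a spacelike translation and agree on the center. Locality forces them to be equal.\medskip

Section~\ref{sec:prelim} fixes the framework. The disjointness theorems and their consequences for Lorentz symmetry are proved in Section~\ref{sec:disjointness}. Section~\ref{sec:discussion} examines the hypotheses and compares with earlier work. Detectors are the subject of Section~\ref{sec:detectors}, and Section~\ref{sec:conclusions} lists what remains open. Two appendices contain the computations in Weyl algebras.

\paragraph{Conventions} The metric has signature $(+,-,\ldots,-)$, and C$^\ast$-algebras are unital. Automorphism groups are not assumed to be continuous unless this is stated. Unlike \cite{PV25a}, we do not assume throughout that Hilbert spaces are separable. The weaker property that we need is part of condition (E) below.

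\section{Setting and preliminaries}
\label{sec:prelim}

\subsection{Local nets and inertial frames}

Let $\Acal$ be the quasi-local C$^\ast$-algebra of a net $O\mapsto\Acal(O)$ indexed by the open, bounded, causally convex regions of Minkowski spacetime $\RR^{1,d}$, $d\geq1$ \cite{Haa96}. We use the same axioms as \cite{PV25a}.
\begin{itemize}[leftmargin=2.5em]
\item[(A)] \textbf{Isotony}: $O_1\subset O_2$ implies $\Acal(O_1)\subset\Acal(O_2)$.
\item[(B)] \textbf{Locality}: The algebras of spacelike separated regions commute.
\item[(C)] \textbf{Translation covariance}: $\RR^{1+d}$ acts on $\Acal$ by automorphisms $\delta_x$ with $\delta_x(\Acal(O))=\Acal(O+x)$.
\end{itemize}
Some corollaries require in addition:
\begin{itemize}[leftmargin=2.5em]
\item[(C')] \textbf{Poincar\'e covariance}: The action extends to a covariant action of the proper orthochronous Poincar\'e group. In particular, Lorentz transformations act by automorphisms $\delta^\Lambda$ with $\delta^\Lambda\delta_x=\delta_{\Lambda x}\delta^\Lambda$.
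\end{itemize}
Approximation by local elements shows that, for every spacelike vector $a$,
\begin{equation}
\label{eq:spacelike}
\lim_{t\to\infty}\|[\delta_{ta}(A),B]\|=0\qquad(A,B\in\Acal).
\end{equation}
Throughout, $\fu\neq\fw$ are future-directed timelike unit vectors, and $\au_t=\delta_{t\fu}$, $\aw_t=\delta_{t\fw}$ are the time evolutions of the two frames. The relative rapidity $\theta>0$ is defined by $\fu\cdot\fw=\cosh\theta$. For $\beta,\beta'>0$ we have $(\beta\fu-\beta'\fw)^2=\beta^2+\beta'^2-2\beta\beta'\cosh\theta$, so
\begin{equation}
\label{eq:doppler}
\beta\fu-\beta'\fw\ \text{is spacelike}\quad\Longleftrightarrow\quad \e^{-\theta}<\beta/\beta'<\e^{\theta}.
\end{equation}
In particular, $\fu-\fw$ is spacelike.

\subsection{Supports and KMS states}

We work in the enveloping von Neumann algebra $\Add$, with center $\Zcal$ \cite[Sec.~III.2]{Tak79}. Positive functionals, representations and automorphisms of $\Acal$ are identified with their unique normal extensions to $\Add$. A positive functional $\varphi$ has a support projection $\su(\varphi)\in\Add$ and a central support $\cs(\varphi)\in\Zcal$. The latter is also the support of $\varphi|_\Zcal$. For positive $g\in\Zcal$ we put $\varphi_g:=\varphi(g\slot)$.

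Let $\omega$ be a state with GNS triple $(\pi_\omega,\Hcal_\omega,\Omega_\omega)$. Then $\pi_\omega$ identifies $\cs(\omega)\Add$ with $\Mcal_\omega:=\pi_\omega(\Acal)''$, and $\Omega_\omega$ is separating for $\Mcal_\omega$ exactly when $\su(\omega)=\cs(\omega)$. A state $\sigma$ belongs to the folium $\Fol(\omega)$ exactly when $\sigma(\cs(\omega))=1$. It is disjoint from $\omega$ exactly when $\sigma(\cs(\omega))=0$, or equivalently $\cs(\sigma)\cs(\omega)=0$.

A \emph{dynamics} is a one-parameter automorphism group $\alpha$ of $\Acal$. For $\beta>0$, a state $\omega$ is \emph{$(\alpha,\beta)$-KMS} if each function $t\mapsto\omega(A\alpha_t(B))$ has a bounded continuous extension to $0\leq\Im z\leq\beta$ which is analytic in the interior and equals $\omega(\alpha_t(B)A)$ at $t+i\beta$. We need two facts about such a state.
\begin{itemize}[leftmargin=3em]
\item[(K1)] It is $\alpha$-invariant, $\su(\omega)=\cs(\omega)$, and its modular group on $\cs(\omega)\Add$ is the restriction of $\alpha_{-\beta t}$ \cite[Thms.~13.2, 13.3]{Tak70b}.
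\item[(K2)] A state dominated by a multiple of $\omega$ is $(\alpha,\beta)$-KMS if and only if it equals $\omega_g$ for some positive $g\in\Zcal$. This follows from (K1) and \cite[Prop.~5.3.29]{BR97}.
\end{itemize}

\subsection{Ergodicity and compatibility}

For an $\alpha$-invariant state $\omega$, let $U_\omega(t)$ be the unitaries on $\Hcal_\omega$ that implement $\alpha_t$ and fix $\Omega_\omega$.

\begin{definition}[Ergodic properties]
An $\alpha$-invariant state $\omega$ is
\begin{itemize}[leftmargin=*]
\item \emph{ergodic} if every vector fixed by all $U_\omega(t)$ is a multiple of $\Omega_\omega$;
\item \emph{centrally ergodic} if $\omega(z)\in\{0,1\}$ for every $\alpha$-fixed projection $z\in\Zcal$;
\item \emph{weakly asymptotically abelian} if $\cs(\omega)[\alpha_t(A),B]\to0$ ultraweakly as $t\to\infty$, for all $A,B\in\Acal$.
\end{itemize}
\end{definition}

The mixing property, $\omega(B\alpha_t(A))\to\omega(B)\omega(A)$, says that $U_\omega(t)$ converges weakly to the projection onto $\CC\Omega_\omega$. It therefore implies ergodicity. Central ergodicity holds for primary invariant states, for extremal invariant states, and for ergodic states (Lemma~\ref{lem:ergodic}).\medskip

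Let $\varphi$ be a positive functional. For positive $X\in\Add$, the functional $z\mapsto\varphi(zX)$ on $\Zcal$ is dominated by $\|X\|\varphi$. The Radon-Nikodym theorem thus gives a unique map $E_\varphi:\Add\to\cs(\varphi)\Zcal$ such that
\[
\varphi(zX)=\varphi(zE_\varphi(X))\qquad(z\in\Zcal,\ X\in\Add).
\]
It is positive, normal and $\Zcal$-linear, and $E_\varphi(\one)=\cs(\varphi)$. By uniqueness,
\begin{equation}
\label{eq:E}
E_{\varphi_g}=\cs(\varphi_g)E_\varphi,\qquad E_{\varphi\circ\kappa}=\kappa^{-1}\circ E_\varphi\circ\kappa
\end{equation}
for positive $g\in\Zcal$ and automorphisms $\kappa$ of $\Acal$.

\begin{definition}[Compatibility]
Two positive functionals $\varphi,\psi$ are \emph{compatible} if $\cs(\psi)E_\varphi=\cs(\varphi)E_\psi$.
\end{definition}

For a primary state, $E_\varphi=\varphi(\slot)\cs(\varphi)$. Two primary states are therefore compatible if and only if they are equal or disjoint. The next proposition describes the general case.

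\begin{proposition}[Characterization of compatibility]
\label{prop:compatible}
Positive functionals $\varphi,\psi$ are compatible if and only if $\varphi=\chi_f$ and $\psi=\chi_g$ for some positive functional $\chi$ and positive $f,g\in\Zcal$. In that case:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\varphi$ and $\psi$ agree on $\Zcal$, they are equal.
\item There is $f\in\Zcal$, $0\leq f\leq\one$, such that $\varphi_{\one-f}=\psi_f$. This functional is dominated by both $\varphi$ and $\psi$, and its central support is $\cs(\varphi)\cs(\psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\varphi=\chi_f$ and $\psi=\chi_g$, then $\cs(\psi)E_\varphi$ and $\cs(\varphi)E_\psi$ both equal $\cs(\varphi)\cs(\psi)E_\chi$ by \eqref{eq:E}.

Conversely, let $\varphi,\psi$ be compatible and put $F:=E_\varphi+(\one-\cs(\varphi))E_\psi$. Then $\cs(\varphi)F=E_\varphi$ and $\cs(\psi)F=E_\psi$. Hence $\varphi=\varphi\circ F$ and $\psi=\psi\circ F$, which gives (a). Let $\chi:=\varphi+\psi$, and choose $f\in\Zcal$, $0\leq f\leq\one$, with $\varphi=\chi_f$ on $\Zcal$. For $X\in\Add$,
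\[
\varphi(X)=\chi(fF(X))=\chi(F(fX))=\chi(fX).
\]
So $\varphi=\chi_f$ and $\psi=\chi_{\one-f}$, and $\chi_{f(\one-f)}$ has the properties in (b).
\end{proof}

\section{Disjointness of stationary states in different frames}
\label{sec:disjointness}

We first collect four lemmata, which hold for any C$^\ast$-algebra $\Acal$. Locality enters in Section~\ref{sec:main}.

\subsection{Four lemmata on invariant states}

The first lemma is a form of a standard fact about asymptotically abelian systems (cf.\ \cite[Sec.~4.3]{BR87} and \cite{Her71}).

\begin{lemma}
\label{lem:abelian}
Let $\varphi,\psi$ be positive functionals invariant under an automorphism $\kappa$. Suppose that $\cs(\varphi)[\kappa^n(A),B]$ and $\cs(\psi)[\kappa^n(A),B]$ tend to $0$ ultraweakly as $n\to\infty$, for all $A,B\in\Acal$. Then $\varphi$ and $\psi$ are compatible.
\end{lemma}

\begin{proof}
Put $\chi:=\varphi+\psi$. Since $\cs(\chi)=\cs(\varphi)+(\one-\cs(\varphi))\cs(\psi)$, also $\cs(\chi)[\kappa^n(A),B]\to0$. There is a unique $f\in\cs(\chi)\Zcal$ with $\varphi=\chi_f$ on $\Zcal$. It satisfies $0\leq f\leq\one$, and $\kappa(f)=f$ by uniqueness. The normal functional $\zeta:=\varphi-\chi_f$ is thus $\kappa$-invariant and vanishes on $\Zcal$.

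Let $A\in\Acal$, and let $Y$ be an ultraweak cluster point of the bounded sequence $\cs(\chi)\kappa^n(A)$. Then $Y$ commutes with $\Acal$, so $Y\in\Zcal$. As $\zeta$ takes the constant value $\zeta(A)$ on the sequence, $\zeta(A)=\zeta(Y)=0$. Hence $\varphi=\chi_f$ and $\psi=\chi_{\one-f}$.
\end{proof}

The second lemma adapts the Hilbert space construction of invariant measures from classical ergodic theory (cf.\ \cite[Sec.~3.4]{Kre85}).

\begin{lemma}
\label{lem:measure}
Let $\kappa,\kappa'$ be commuting automorphisms, $\sigma$ a $\kappa$-invariant state and $\omega$ a $\kappa'$-invariant state. There is a normal positive functional $\mu$ on $\Zcal$ that is invariant under both automorphisms and whose support satisfies $\su(\mu)\geq\cs(\sigma)\cs(\omega)$.
\end{lemma}

\begin{proof}
Represent $\Zcal$ in standard form, as the algebra $L^\infty$ of a measure space acting on $L^2$. The restrictions of $\sigma,\omega$ to $\Zcal$ are given by unique non-negative functions $\xi_\sigma,\xi_\omega\in L^2$, with supports $\cs(\sigma),\cs(\omega)$. The canonical positivity-preserving unitaries $U,U'$ implementing $\kappa,\kappa'$ commute, and $U\xi_\sigma=\xi_\sigma$, $U'\xi_\omega=\xi_\omega$.

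Let $P$ be the projection onto the $U$-fixed vectors. It commutes with $U'$, so $\eta:=P\xi_\omega$ is fixed by $U$ and $U'$. Thus $\mu:=\langle\eta,(\slot)\eta\rangle$ is invariant under $\kappa$ and $\kappa'$, and so is $z:=\one-\su(\mu)$. The vector $z\xi_\sigma$ is then $U$-fixed, whence
\[
\langle z\xi_\sigma,\xi_\omega\rangle=\langle z\xi_\sigma,P\xi_\omega\rangle=\langle\xi_\sigma,z\eta\rangle=0.
\]
The integrand on the left is non-negative, so $z\,\cs(\sigma)\cs(\omega)=0$.
\end{proof}

Two elementary facts replace continuity of the dynamics in the remaining lemmata.
\begin{itemize}[leftmargin=3em]
\item[(F1)] A finite orbit of an action of the group $\RR$ is a single point. Indeed, a subgroup of finite index $n$ contains $n\RR=\RR$.
\item[(F2)] For $X\in\Add$, the ultraweakly closed convex hull of $\{\alpha_t(X)\}_{t\in\RR}$ contains an $\alpha$-fixed element $\overline X$, by the Markov-Kakutani theorem. Every $\alpha$-invariant state takes the same value on $X$ and $\overline X$. If $X$ is central, so is $\overline X$.
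\end{itemize}

\begin{lemma}
\label{lem:central}
Let $\sigma,\omega$ be invariant under commuting dynamics $\alpha,\alpha'$, respectively, and suppose they are not disjoint.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\omega$ is centrally ergodic for $\alpha'$, then $\cs(\omega)$ is $\alpha$-fixed.
\item If in addition $\sigma$ is centrally ergodic for $\alpha$, then $\sigma$ and $\omega$ agree on $\Zcal$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Central ergodicity says that $\cs(\omega)$ is minimal among the non-zero $\alpha'$-fixed projections of $\Zcal$. The same then holds for each $\alpha_t(\cs(\omega))$, so any two of these projections are equal or orthogonal. They all have the same expectation $\sigma(\cs(\omega))>0$ in $\sigma$. Hence there are finitely many of them, and (F1) applies.

(b) By (a) and central ergodicity of $\sigma$, we have $\sigma(\cs(\omega))=1$, so $\cs(\sigma)\leq\cs(\omega)$. By symmetry, $\cs(\sigma)=\cs(\omega)=:c$. The $\alpha'$-fixed elements of $c\Zcal$ are multiples of $c$. By (F2), every $\alpha'$-invariant state with central support $c$ therefore agrees with $\omega$ on $\Zcal$. This applies to $\omega\circ\alpha_t$, so $\omega|_\Zcal$ is $\alpha$-invariant. The $\alpha$-fixed elements of $c\Zcal$ are multiples of $c$ as well, and the same averaging with $\alpha$ gives $\omega|_\Zcal=\sigma|_\Zcal$.
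\end{proof}

Recall that a von Neumann algebra is \emph{countably decomposable} if every family of non-zero, mutually orthogonal projections in it is countable.

\begin{lemma}
\label{lem:ergodic}
Let $\omega$ be ergodic for a dynamics $\alpha'$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $\alpha'$-fixed projection in $\Add$ either dominates $\su(\omega)$ or is orthogonal to it. In particular, $\omega$ is centrally ergodic.
\item An $\alpha'$-invariant state $\varphi$ with $\su(\varphi)\leq\su(\omega)$ equals $\omega$. Distinct $\alpha'$-ergodic states have orthogonal supports.
\item Suppose that $\Mcal_\omega$ is countably decomposable, that $\alpha$ is a dynamics commuting with $\alpha'$, and that some $\alpha$-invariant state is not disjoint from $\omega$. Then $\{t:\omega\circ\alpha_t=\omega\}$ is a dense subgroup of $\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\in\Add$ is $\alpha'$-fixed, then $\pi_\omega(X)\Omega_\omega$ is an invariant vector and so equals $\omega(X)\Omega_\omega$. This means that
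\begin{equation}
\label{eq:fixed}
X\su(\omega)=\omega(X)\su(\omega).
\end{equation}
For a projection $X$ it follows that $\omega(X)\in\{0,1\}$, which gives (a).

(b) For $A\in\Acal$, (F2) and \eqref{eq:fixed} give $\varphi(A)=\varphi(\overline A\,\su(\omega))=\omega(\overline A)=\omega(A)$. If $\omega'$ is ergodic and $\su(\omega')$ is not orthogonal to $\su(\omega)$, then $\su(\omega')\leq\su(\omega)$ by (a) applied to $\omega'$. Hence $\omega'=\omega$.

(c) The states $\omega\circ\alpha_t$ are $\alpha'$-ergodic. By Lemma~\ref{lem:central}(a), their supports lie in $\cs(\omega)\Add\cong\Mcal_\omega$. By (b), only countably many of these states are distinct. The stabilizer of $\omega$ thus has countable index in $\RR$. It is an uncountable subgroup, hence dense.
\end{proof}

\subsection{The main theorem}
\label{sec:main}

Now let $\Acal$ satisfy (A)--(C). The following criterion reduces the comparison of states in different frames to the comparison of each state with its own translates.

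\begin{proposition}[Criterion for compatibility]
\label{prop:criterion}
Let $\sigma,\omega$ be states invariant under $\au,\aw$, respectively. Let $r,t\in\RR$ be such that $a:=r\fu-t\fw$ is spacelike, and put $\Gamma:=\mathbb{Z}r\fu+\mathbb{Z}t\fw$. Suppose that each of the orbits $\{\sigma\circ\delta_x\}_{x\in\Gamma}$ and $\{\omega\circ\delta_x\}_{x\in\Gamma}$ consists of pairwise compatible states. Then $\sigma$ and $\omega$ are compatible.
\end{proposition}

\begin{proof}
Enumerate the orbit of $\sigma$ as $\sigma_1,\sigma_2,\ldots$, and define
\[
p_j:=\cs(\sigma_j)\prod_{i<j}(\one-\cs(\sigma_i)),\qquad p:=\sum_jp_j=\bigvee_j\cs(\sigma_j),\qquad F_\sigma:=\sum_jp_jE_{\sigma_j}.
\]
The map $F_\sigma:\Add\to p\Zcal$ is positive, normal and $\Zcal$-linear, with $F_\sigma(\one)=p$. By compatibility,
\[
\cs(\sigma_k)F_\sigma=\sum_jp_j\cs(\sigma_j)E_{\sigma_k}=E_{\sigma_k}\qquad\text{for all }k.
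\]
These identities determine $F_\sigma$ among the maps into $p\Zcal$. The group $\Gamma$ permutes the orbit and fixes $p$. By \eqref{eq:E}, the map $\delta_x^{-1}\circ F_\sigma\circ\delta_x$ satisfies the same identities for each $x\in\Gamma$. Hence $F_\sigma$ commutes with these $\delta_x$. In the same way, the orbit of $\omega$ yields a $\Gamma$-fixed central projection $q$ and a $\Gamma$-equivariant map $F_\omega:\Add\to q\Zcal$.

Apply Lemma~\ref{lem:measure} with $\kappa=\delta_{r\fu}$ and $\kappa'=\delta_{t\fw}$, and replace the resulting functional $\mu$ by $\mu(pq\slot)$. We obtain a $\Gamma$-invariant normal positive functional $\mu$ on $\Zcal$ with
\[
\cs(\sigma)\cs(\omega)\leq\su(\mu)\leq pq.
\]
The normal positive functionals $\mu\circ F_\sigma$ and $\mu\circ F_\omega$ on $\Add$ are $\delta_a$-invariant. By \eqref{eq:spacelike} and Lemma~\ref{lem:abelian} they are compatible. Both restrict to $\mu$ on $\Zcal$, so they are equal by Proposition~\ref{prop:compatible}(a). Evaluating them at $zX$ gives
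\[
\mu\bigl(z(F_\sigma(X)-F_\omega(X))\bigr)=0\qquad(z\in\Zcal,\ X\in\Add).
\]
Thus $\su(\mu)F_\sigma=\su(\mu)F_\omega$. Multiplication by $\cs(\sigma)\cs(\omega)$ gives $\cs(\omega)E_\sigma=\cs(\sigma)E_\omega$.
\end{proof}

Consider the following three conditions on an invariant state $\omega$, relative to its dynamics.
\begin{itemize}[leftmargin=3em]
\item[(E)] $\omega$ is ergodic, and $\Mcal_\omega$ is countably decomposable.
\item[(K)] $\omega$ is a KMS state.
\item[(W)] $\omega$ is weakly asymptotically abelian.
\end{itemize}
Countable decomposability is automatic if $\Hcal_\omega$ is separable, and also if $\Omega_\omega$ is separating. Under the conventions of \cite{PV25a}, condition (E) is just ergodicity.

\begin{theorem}[Disjointness in different inertial frames]
\label{thm:main}
Let $\Acal$ satisfy \textup{(A)--(C)}, and let $\sigma,\omega$ be states invariant under $\au,\aw$, respectively. Assume that each of them satisfies at least one of \textup{(E)}, \textup{(K)}, \textup{(W)}, not necessarily the same one.
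\begin{enumerate}[label=\textup{(\alph*)}]
\item The states $\sigma$ and $\omega$ are compatible. They are disjoint if and only if no non-zero positive functional is dominated by both.
\item If both are centrally ergodic, they are equal or disjoint.
\end{enumerate}
In particular, if $\sigma\neq\omega$ and both satisfy \textup{(E)}, then $\sigma$ and $\omega$ are disjoint.
\end{theorem}

\begin{proof}
Disjoint states are compatible and dominate no common non-zero positive functional. We may therefore assume that $\sigma,\omega$ are not disjoint.

We claim that there is a dense subgroup $D_\omega\subset\RR$ such that the states $\omega\circ\au_r$, $r\in D_\omega$, are pairwise compatible. In case (E), Lemma~\ref{lem:ergodic}(c) provides a dense subgroup for which they are all equal. In the other two cases we take $D_\omega=\RR$, noting that translates of $\omega$ inherit (K) and (W) because translations commute with $\aw$. In case (W), any two translates are compatible by Lemma~\ref{lem:abelian} with $\kappa=\aw_1$. In case (K), any two translates are KMS at the same inverse temperature, and so is their average $\chi$. By (K2) they have the form $\chi_f,\chi_g$, so Proposition~\ref{prop:compatible} applies. This proves the claim.

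Likewise there is a dense subgroup $D_\sigma$ such that the states $\sigma\circ\aw_t$, $t\in D_\sigma$, are pairwise compatible. Choose $r\in D_\omega$ and $t\in D_\sigma$ so close to $1$ that $r\fu-t\fw$ is spacelike. For $x=jr\fu+kt\fw$ with integers $j,k$ we have $\sigma\circ\delta_x=\sigma\circ\aw_{kt}$ and $\omega\circ\delta_x=\omega\circ\au_{jr}$. By Proposition~\ref{prop:criterion}, $\sigma$ and $\omega$ are compatible. Proposition~\ref{prop:compatible}(b) supplies a non-zero positive functional dominated by both, which completes (a).

Under the hypothesis of (b), the two states agree on $\Zcal$ by Lemma~\ref{lem:central}(b), so they are equal by Proposition~\ref{prop:compatible}(a). The last assertion follows from (b) and Lemma~\ref{lem:ergodic}(a).
\end{proof}

\subsection{Arbitrary KMS states}

Fix $\beta,\beta'>0$ and put $b:=\beta\fu-\beta'\fw$. This vector is non-zero.

\begin{theorem}[Obstruction to disjointness of KMS states]
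\label{thm:kms}
Let $\Acal$ satisfy \textup{(A)--(C)}, and let $\sigma$ be an $(\au,\beta)$-KMS state. For every $(\aw,\beta')$-KMS state $\omega$, the projection $z=\cs(\sigma)\cs(\omega)$ satisfies
\begin{equation}
\label{eq:trivial}
z\,\delta_{tb}(A)=zA\qquad(A\in\Acal,\ t\in\RR).
\end{equation}
Conversely, if a non-zero central projection $z\leq\cs(\sigma)$ satisfies \eqref{eq:trivial}, then $\Fol(\sigma)$ contains an $(\aw,\beta')$-KMS state.
\end{theorem}

\begin{proof}
Suppose $z=\cs(\sigma)\cs(\omega)\neq0$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:compatible}(b), there is a positive functional $\sigma_{\one-f}=\omega_f$ with central support $z$. By (K2), its normalization is KMS for both $(\au,\beta)$ and $(\aw,\beta')$. As in \cite{Sew08}, we now use that a state has only one modular group. By (K1), $\delta_{t\beta\fu}$ and $\delta_{t\beta'\fw}$ fix $z$ and agree on $z\Add$, that is,
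\begin{equation}
\label{eq:agree}
z\,\delta_{t\beta\fu}(A)=z\,\delta_{t\beta'\fw}(A)\qquad(A\in\Acal,\ t\in\RR).
\end{equation}
Replacing $A$ by $\delta_{-t\beta'\fw}(A)$ shows that \eqref{eq:agree} is equivalent to \eqref{eq:trivial}.

For the converse, $\sigma_z/\sigma(z)$ is $(\au,\beta)$-KMS by (K2). By \eqref{eq:agree} it is also $(\aw,\beta')$-KMS.
\end{proof}

A \emph{character} of $\Acal$ is a one-dimensional representation. There is none as soon as $\Acal$ has a unital subalgebra that is simple and non-commutative, such as a copy of the $2\times2$ matrices.

\begin{corollary}[Disjointness of all inertial KMS states]
\label{cor:kms}
Let $\Acal$ satisfy \textup{(A)--(C)}. Every $(\au,\beta)$-KMS state is disjoint from every $(\aw,\beta')$-KMS state in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Acal$ has no character, and $\e^{-\theta}<\beta/\beta'<\e^\theta$.
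\item $\Acal\neq\CC\one$ is simple and satisfies \textup{(C')}, and either $d\geq2$ or $b$ is not lightlike.
\end{enumerate}
\end{corollary}

\begin{proof}
Otherwise \eqref{eq:trivial} holds with $z\neq0$. In case (a), $b$ is spacelike by \eqref{eq:doppler}, so $z[A,B]=z[\delta_{tb}(A),B]\to0$. Thus $z\Acal$ is a non-zero commutative quotient of $\Acal$, and $\Acal$ has a character.

In case (b), the homomorphism $A\mapsto zA$ is injective. Hence $b$ belongs to the linear subspace $\{x:\delta_{tx}=\mathrm{id}\text{ for all }t\}$, which is Lorentz invariant by (C'). For $d\geq2$ the Lorentz group has no non-zero proper invariant subspace, and for $d=1$ the only ones are the two light rays. So all translations are trivial. By \eqref{eq:spacelike}, $\Acal$ is commutative, and simplicity gives the contradiction $\Acal=\CC\one$.
\end{proof}

Weyl algebras over symplectic spaces are simple \cite[Thm.~5.2.8]{BR97}. Part (b) therefore extends \cite[Thm.~3.7]{PV25a} from the quasi-free KMS states of the free scalar field to all of its KMS states. Inductive limits of simple C$^\ast$-algebras are simple as well. So (b) also covers every Poincar\'e-covariant theory, interacting or not, whose double cone algebras are countably decomposable type III factors.

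\subsection{Breakdown of Lorentz symmetry}

\begin{corollary}[Boosts change the folium]
\label{cor:boost}
Assume \textup{(A)--(C')}. Let $\omega$ be an $\aw$-invariant state, and let $\Lambda$ be a proper orthochronous Lorentz transformation with $\Lambda\fw\neq\fw$. Suppose that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\omega$ satisfies \textup{(E)} and $\omega\circ\delta^\Lambda\neq\omega$, or
\item $\omega$ is a KMS state and $\Acal$ has no character.
\end{enumerate}
Then $\omega\circ\delta^\Lambda$ is disjoint from $\omega$. In particular, $\delta^\Lambda$ is not unitarily implemented in $\pi_\omega$.
\end{corollary}

\begin{proof}
Put $\fu:=\Lambda^{-1}\fw$. Since $\delta^\Lambda\au_t=\aw_t\delta^\Lambda$, the state $\omega\circ\delta^\Lambda$ satisfies (E) for $\au$ in case (a). In case (b) it is KMS for $\au$ at the inverse temperature of $\omega$. Disjointness follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:kms}(a), respectively. An implementing unitary would make $\omega\circ\delta^\Lambda$ a vector state of $\pi_\omega$.
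\end{proof}

\section{Discussion and relation to earlier work}
\label{sec:discussion}

\subsection{Comments on the hypotheses}
\label{sec:comments}

The first three statements below are proved in Appendix~\ref{app:examples}, for nets that satisfy (A)--(C) and have a simple quasi-local algebra.
\begin{itemize}[leftmargin=*]
\item Theorem~\ref{thm:main} needs an assumption on \emph{both} states. A primary, mixing KMS state for $\aw$ can have in its folium a different $\au$-invariant state that is primary and has a separating GNS vector.
\item Ergodicity cannot be weakened to extremal invariance, and (K) cannot be extended to ground states. There are distinct, unitarily equivalent, pure ground states for $\au$ and $\aw$, one of which is mixing.
\item The interval in Corollary~\ref{cor:kms}(a), whose endpoints are the two Doppler factors, is optimal. For every ratio $\beta/\beta'$ outside it there is a net with a state that is KMS for both $(\au,\beta)$ and $(\aw,\beta')$. The lightlike exception for $d=1$ in part (b) also occurs.
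\item The result for ergodic states does not follow from commutativity of the two dynamics alone. On the $2\times2$ matrices, let both dynamics be generated by the Hamiltonian $\operatorname{diag}(1,0)$. Its two eigenstates are ergodic, distinct and unitarily equivalent.
\end{itemize}

\subsection{Comparison with the literature}

The states in \cite[Thm.~3.4]{PV25a} satisfy (E), so that theorem is a special case of Theorem~\ref{thm:main}. From its proof we have taken the idea of composing the two time evolutions to obtain a spacelike translation. In \cite{PV25a}, primarity and mixing then turn weak limits of translated observables into scalars. Proposition~\ref{prop:criterion} needs no limits in timelike directions, and it allows translations to act non-trivially on the center.

Herman \& Takesaki \cite[\S1, Thm.~4]{HT70} showed that quasi-equivalent KMS states for commuting dynamics coincide if one modular group has trivial fixed point algebra. In Theorem~\ref{thm:kms}, locality takes the place of this hypothesis. Sewell's theorem \cite{Sew08} corresponds to the case $\sigma=\omega$ of Theorem~\ref{thm:kms}. Takesaki's disjointness theorem \cite{Tak70a} is complementary to ours: it treats one dynamics at two temperatures under a type III assumption. Requardt \cite{Req08} derived the non-implementability of boosts for homogeneous states from a stress-energy tensor and uniqueness of the time-invariant state. Corollary~\ref{cor:boost}(b) needs none of these, nor the primarity and mixing assumed in \cite[Cor.~3.8]{PV25a}.\medskip

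It is asked in \cite[Sec.~4.2]{PV25a} whether dynamics other than inertial time translations can be treated. The familiar observation that a commuting symmetry permutes invariant states (cf.\ \cite{HT70} and \cite[Obs.~3.2]{Req08}), combined with (F1), gives an answer. If one separating vector is retained, no locality is needed.

\begin{proposition}[General commuting dynamics]
Let $\sigma\neq\omega$ be states on any C$^\ast$-algebra, ergodic for commuting dynamics $\alpha,\alpha'$, respectively. Then $\su(\sigma)\su(\omega)=0$. If one of them has a separating GNS vector, they are disjoint.
\end{proposition}

\begin{proof}
Suppose $\su(\sigma)\su(\omega)\neq0$, so that $\omega(\su(\sigma))>0$. The states $\sigma\circ\alpha'_t$ are $\alpha$-ergodic, and their supports all have this same expectation in $\omega$. By Lemma~\ref{lem:ergodic}(b) there are finitely many of them, so $\sigma$ is $\alpha'$-invariant by (F1). By symmetry, $\omega$ is $\alpha$-invariant. Lemma~\ref{lem:ergodic}(a), applied to $\sigma$, now gives $\su(\sigma)\leq\su(\omega)$. Then $\sigma=\omega$ by Lemma~\ref{lem:ergodic}(b), a contradiction. Finally, if one of two orthogonal supports is central, the central supports are orthogonal too.
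\end{proof}

\section{Non-thermalization of moving detectors}
\label{sec:detectors}

\subsection{The coupled system}

The detector rests in the frame $\fu$. It has the observable algebra $\Acal_D=M_N(\CC)$ and a Hamiltonian $H_D$. We identify $\Acal$ with $\one\otimes\Acal\subset\Acal_D\otimes\Acal$. The heat bath is an $(\aw,\beta')$-KMS state $\omega$ on $\Acal$. The initial state $\varphi_0$ is given by any density operator on $\CC^N\otimes\Hcal_\omega$, so it may be entangled, and $\varphi_0|_\Acal\in\Fol(\omega)$. We define the state $\varphi_t$ on $\Acal_D\otimes\Acal$ at proper time $t$ in two models.

\paragraph{Model I: monopole coupling} Let $\Acal$ be the Weyl algebra of the free scalar field of mass $m\geq0$ on $\RR^{1,3}$, and let $\omega$ be its standard quasi-free KMS state in the frame $\fw$ (see \cite[App.~B]{PV25a}). This state is invariant under all translations. Its GNS space is a Fock space with field operators $\phi(f)$, on which $\au$ is generated by a second-quantized self-adjoint operator $L_F$. For any $\lambda\in\RR$, self-adjoint $G\in\Acal_D$ and real $h\in C_{\mathrm c}^\infty(\RR^4)$, put
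\[
L_0:=H_D\otimes\one+\one\otimes L_F,\qquad L:=\overline{L_0+\lambda\,G\otimes\phi(h)}.
\]
The operator $L$ is self-adjoint (Appendix~\ref{app:monopole}), and $\varphi_t$ is obtained by evolving the density operator of $\varphi_0$ with $\e^{-itL}$. For $N=2$ and $m=0$ this is the interaction of \cite[Sec.~5.3]{PV25a}, placed in the representation of the moving bath.

\paragraph{Model II: bounded coupling} Let $\Acal\neq\CC\one$ be simple and satisfy (A)--(C') with $d\geq2$, and assume that $x\mapsto\delta_x(A)$ is norm continuous for each $A$. The KMS state $\omega$ is arbitrary and need not be homogeneous. Let $V\in\Acal_D\otimes\Acal$ be self-adjoint, with
\begin{equation}
\label{eq:L1}
\int_0^\infty\|[V,\au_t(A)]\|\diff t<\infty
\end{equation}
for all $A$ in a dense subset of $\Acal$. Let $\tau$ be the uncoupled dynamics determined by $H_D$ and $\au$, and let $\tau^V$ be obtained by adding $i[V,\slot]$ to its generator. We put $\varphi_t:=\varphi_0\circ\tau_t^V$.

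\begin{definition}[States close to equilibrium]
A state $\psi$ on $\Acal_D\otimes\Acal$ is \emph{close to equilibrium} in the frame $\fu$ if $\psi|_\Acal\in\Fol(\sigma)$ for some $\beta>0$ and some $(\au,\beta)$-KMS state $\sigma$.
\end{definition}

This class contains the coupled equilibrium states of Model I constructed in \cite[Sec.~5.3]{PV25a}, because they are normal to the product of a detector Gibbs state and a KMS state of the field. For the same reason it contains all equilibrium states admitted in \cite[Sec.~5.4]{PV25a}. In Model II it contains every $(\tau^V,\beta)$-KMS state. Indeed, such a state is normal to a $(\tau,\beta)$-KMS state \cite[Thm.~5.4.4, Cor.~5.4.5]{BR97}, whose restriction to $\Acal$ is $(\au,\beta)$-KMS.

\subsection{Disjointness at asymptotically late times}

For large $r$, the observable $\au_r(A)$ tests radiation that has yet to reach the detector. The next lemma says that the coupling hardly affects such observables, however long it has acted. It is the Cook estimate that underlies Robinson's M\o ller morphisms \cite{Rob73}, \cite[Prop.~5.4.10]{BR97}.

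\begin{lemma}[Incoming observables]
\label{lem:incoming}
In both models, for every $A\in\Acal$,
\[
\lim_{r\to\infty}\ \sup_{t\geq0}\ \bigl|\varphi_t(\au_r(A))-\varphi_0(\au_{r+t}(A))\bigr|=0.
\]
\end{lemma}

\begin{proof}
The elements $A$ with this property form a norm-closed subspace. In Model I it contains the Weyl generators, by Appendix~\ref{app:monopole}. In Model II we use Duhamel's formula
\[
\tau^V_t(B)-\tau_t(B)=i\int_0^t\tau^V_{t-t'}\bigl([V,\tau_{t'}(B)]\bigr)\diff t'
\]
with $B=\au_r(A)$. It bounds the supremum by $\int_r^\infty\|[V,\au_{t'}(A)]\|\diff t'$, which tends to $0$ on a dense set by \eqref{eq:L1}.
\end{proof}

\begin{theorem}[Non-thermalization]
\label{thm:detector}
In Model I or II, let $\psi$ be close to equilibrium in the frame $\fu$. For every $\varepsilon>0$ there is $A\in\Acal$, $0\leq A\leq\one$, such that
\begin{equation}
\label{eq:witness}
\psi(A)\geq1-\varepsilon\qquad\text{and}\qquad\varphi_t(A)\leq\varepsilon\quad\text{for all }t\geq0.
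\end{equation}
Moreover, every state in the weak-$^\ast$ closed convex hull of $\{\varphi_t\}_{t\geq0}$ is disjoint from $\psi$. In particular, $\varphi_t$ does not converge to $\psi$ along any sequence of times, nor in the ergodic mean.
\end{theorem}

\begin{proof}
Let $\sigma$ be an $(\au,\beta)$-KMS state with $\psi|_\Acal\in\Fol(\sigma)$. Put $\Pcal:=\{B\in\Acal:0\leq B\leq\one\}$, and let $K$ be the weak-$^\ast$ closed convex hull of $\{\omega\circ\au_t\}_{t\in\RR}$.

All elements of $K$ are $(\aw,\beta')$-KMS states. In Model I this holds because $K=\{\omega\}$. In Model II it holds because the KMS states of a strongly continuous dynamics at fixed temperature form a weak-$^\ast$ compact convex set \cite[Thm.~5.3.30]{BR97}. By Corollary~\ref{cor:kms}(b), each $\eta\in K$ is disjoint from $\sigma$. Kaplansky's density theorem allows us to approximate $\cs(\sigma)$ ultraweakly by elements of $\Pcal$, so
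\[
\inf_{B\in\Pcal}\bigl(\eta(B)+\sigma(\one-B)\bigr)=0\qquad(\eta\in K).
\]
The expression in parentheses is affine in each variable and continuous in $\eta$, and $K$ is compact. The minimax theorem \cite{Fan53} therefore permits an exchange of infimum and supremum:
\begin{equation}
\label{eq:minimax}
\inf_{B\in\Pcal}\ \sup_{\eta\in K}\bigl(\eta(B)+\sigma(\one-B)\bigr)=0.
\end{equation}

Since $\Omega_\omega$ is cyclic and separating, $\varphi_0|_\Acal$ is induced by a vector in $\Hcal_\omega$ \cite[Thm.~2.5.31]{BR87}. This vector is a norm limit of vectors $Y\Omega_\omega$ with $Y\in\Mcal_\omega'$, and $\langle Y\Omega_\omega,\pi_\omega(B)Y\Omega_\omega\rangle\leq\|Y\|^2\omega(B)$ for $B\geq0$. The same reasoning applies to $\psi$ and $\sigma$. Hence there is $C>0$ such that
\[
\varphi_0(B)\leq C\omega(B)+\varepsilon/3,\qquad\psi(B)\leq C\sigma(B)+\varepsilon/3\qquad\text{for all }B\in\Pcal.
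\]
Choose $B\in\Pcal$ for which the supremum in \eqref{eq:minimax} is at most $\varepsilon/(3C)$. Then choose $r$ so large that the supremum in Lemma~\ref{lem:incoming}, for this $B$, is at most $\varepsilon/3$. With $A:=\au_r(B)$ we obtain, for all $t\geq0$,
\begin{align*}
\varphi_t(A)&\leq\varphi_0(\au_{r+t}(B))+\varepsilon/3\leq C\omega(\au_{r+t}(B))+2\varepsilon/3\leq\varepsilon,\\
\psi(\one-A)&\leq C\sigma(\one-B)+\varepsilon/3\leq\varepsilon.
\end{align*}
This proves \eqref{eq:witness}.

Now let $\varphi$ lie in the closed convex hull of the $\varphi_t$. The projection $z:=\one\otimes\cs(\sigma)$ is central in $(\Acal_D\otimes\Acal)^{\ast\ast}=\Acal_D\otimes\Add$, and $\psi(z)=1$. Suppose $\varphi(z)>0$. The state $\varphi_z/\varphi(z)$ restricts to an element of $\Fol(\sigma)$, so we may apply \eqref{eq:witness} with this state in place of $\psi$. We get $(1-\varepsilon)\varphi(z)\leq\varphi_z(A)\leq\varphi(A)\leq\varepsilon$, which is false for small $\varepsilon$. Hence $\varphi(z)=0$, and $\varphi$ is disjoint from $\psi$.
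\end{proof}

In Model II nothing is known about primarity or mixing of the states in $K$, so the proof uses Corollary~\ref{cor:kms} in its full generality.

\section{Conclusions and outlook}
\label{sec:conclusions}

In a local theory, ergodicity is enough to place distinct stationary states of different frames in disjoint folia. For KMS states no ergodic assumption is needed, and disjointness is decided by the translations along the difference of the two inverse temperature vectors. For a detector moving through a free scalar heat bath, the separation from equilibrium is uniform in time, and no choice of the monopole coupling overcomes it.\medskip

Three questions about detectors are not settled here. Theorem~\ref{thm:detector} concerns the full system and makes no statement about the reduced state of the detector. It does not show that $\varphi_t$ converges, although convergence to a non-equilibrium steady state in the sense of \cite{JP02} is plausible at weak coupling. Finally, we do not know whether the decay condition \eqref{eq:L1} can be omitted for strictly local couplings in interacting theories.

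\appendix

\section{Theories with a trivial direction}
\label{app:examples}

The following construction is modeled on the chiral $U(1)$ current. Let $b\neq0$ be timelike or lightlike, and let $v\notin\RR b$. Choose a linear surjection $Q:\RR^{1+d}\to\RR^d$ with kernel $\RR b$ and $Qv=(1,0,\ldots,0)$. For $f,g\in C_{\mathrm c}^\infty(\RR^d;\RR)$ put
\[
\langle f,g\rangle_n:=\int\overline{\hat f(k)}\,\hat g(k)\,n(k_1)\diff k,\qquad\hat f(k):=\int\e^{ik\cdot y}f(y)\diff y,
\]
where $n$ is either $n_1(k_1)=k_1/(1-\e^{-k_1})$ or $n_\infty(k_1)=\max(k_1,0)$. In both cases $n(k_1)-n(-k_1)=k_1$. Hence $\Im\langle f,g\rangle_n$ is the same non-zero multiple of $\int f\,\partial_1g$, and this form is non-degenerate.

Let $\Acal$ be the corresponding simple Weyl algebra, with $W(f)W(g)=\e^{-i\Im\langle f,g\rangle_n}W(f+g)$. Let $\Acal(O)$ be generated by the $W(f)$ with $\supp f\subset Q(O)$, and let $\delta_x$ translate test functions by $Qx$. Since $b$ is not spacelike, spacelike separated regions have disjoint images under $Q$. Thus (A)--(C) hold, and $\delta_{tb}=\mathrm{id}$ for all $t$.

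The quasi-free states $\omega_n(W(f)):=\e^{-\langle f,f\rangle_n/2}$ satisfy
\[
\omega_n\bigl(W(f)\delta_{tv}(W(g))\bigr)=\omega_n(W(f))\,\omega_n(W(g))\,\exp\Bigl(-\int\overline{\hat f(k)}\,\hat g(k)\,\e^{itk_1}n(k_1)\diff k\Bigr).
\]
By the Riemann-Lebesgue lemma, both are mixing for $\delta_{tv}$. The identity $\e^{-k_1}n_1(k_1)=n_1(-k_1)$ shows that $\omega_{n_1}$ is KMS for $\delta_{tv}$ at inverse temperature $1$. This state is primary, because it is ergodic and its modular group fixes the center. The functions $\hat f$ are dense in $L^2(n_\infty\diff k)$, so $\omega_{n_\infty}$ is pure \cite[Lemma~A.2]{KW91}. It is a ground state because $n_\infty$ is supported in $k_1\geq0$.

Take $b=\fu$ and $v=\fw$. Then $\au$ is trivial, and every state is a ground state for it. For $g\neq0$, the state $\sigma:=\omega_n(W(g)^\ast(\slot)W(g))$ differs from $\omega_n$ and has the GNS triple $(\pi_{\omega_n},\Hcal_{\omega_n},\pi_{\omega_n}(W(g))\Omega_{\omega_n})$. The choices $n=n_1$ and $n=n_\infty$ prove the first two comments in Section~\ref{sec:comments}.

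If $\beta/\beta'$ lies outside the interval in \eqref{eq:doppler}, take $b=\beta\fu-\beta'\fw$ and $v=\beta'\fw$. Then $\delta_{t\beta\fu}=\delta_{t\beta'\fw}$, so $\omega_{n_1}$ is KMS in both frames. If $d=1$ and $b$ is lightlike, boosts induce dilations of $\RR^d=\RR$. These preserve $\int fg'$, so (C') holds as well. This proves the third comment.

\section{Estimates for the monopole coupling}
\label{app:monopole}

We use the notation of Model I. Write $I:=G\otimes\phi(h)$, $W(f):=\one\otimes\e^{i\phi(f)}$ and $f_r:=f(\slot-r\fu)$. The translation-invariant commutator function $\Ecal$ is defined by $[\phi(f),\phi(g)]=i\Ecal(f,g)$.

\paragraph{Self-adjointness} We follow Carleman's argument for Jacobi matrices. The operator $L_0$ preserves the Fock particle number. The operator $I$ changes it by one, and has norm $O(\sqrt{n+1})$ on the $n$-particle space. Consider $L_0+\lambda I$ on the finite-particle vectors in $\dom L_0$, and suppose $(L_0+\lambda I)^\ast\xi=\pm i\xi$. Testing with $n$-particle vectors shows that the components of $\xi$ satisfy $\xi_n\in\dom L_0$ and $L_0\xi_n+\lambda(I\xi)_n=\pm i\xi_n$. Take the scalar product with $\xi_n$, sum over $n\leq M$, and pass to imaginary parts. Only a boundary term survives, and with a constant $C$ independent of $M$,
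\[
\sum_{n\leq M}\|\xi_n\|^2\leq C\sqrt{M+1}\,\|\xi_M\|\,\|\xi_{M+1}\|.
\]
Since $\sum_M\|\xi_M\|\|\xi_{M+1}\|$ converges while $\sum_M(M+1)^{-1/2}$ diverges, $\xi=0$. So $L_0+\lambda I$ is essentially self-adjoint.

\paragraph{The Cook estimate} Put $G(t):=\e^{itH_D}G\e^{-itH_D}$ and $I(t):=\e^{itL_0}I\e^{-itL_0}=G(t)\otimes\phi(h_t)$. Fix $t\geq0$ and let $\vartheta:=t/n$. By the Trotter product formula \cite[Thm.~VIII.31]{RS80}, $\e^{itL}$ is the strong limit of $T_n\e^{itL_0}$, where
\[
T_n:=\e^{i\vartheta\lambda I(0)}\,\e^{i\vartheta\lambda I(\vartheta)}\cdots\e^{i\vartheta\lambda I((n-1)\vartheta)}.
\]
On each eigenspace of $G(t')$, the unitary $\e^{i\vartheta\lambda I(t')}$ acts as a Weyl operator. The Weyl relations give
\[
\bigl\|[\e^{i\vartheta\lambda I(t')},W(g)]\bigr\|\leq\vartheta\,|\lambda|\,\|G\|\,|\Ecal(h_{t'},g)|.
\]
Take $g=f_{r+t}$ and sum over the factors of $T_n$. The resulting bound on $\|T_nW(g)T_n^\ast-W(g)\|$ is a Riemann sum of a continuous function. Since the norm is lower semicontinuous under strong limits,
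\begin{equation}
\label{eq:cook}
\bigl\|\e^{itL}W(f_r)\e^{-itL}-W(f_{r+t})\bigr\|\leq|\lambda|\,\|G\|\int_r^{r+t}|\Ecal(h,f_{t'})|\diff t'.
\end{equation}
For large $t'$, the differences $x$ of points in $\supp f_{t'}$ and $\supp h$ are timelike, with $\sqrt{x^2}\geq t'/2$. At such $x$ the kernel of $\Ecal$ vanishes if $m=0$. If $m>0$, it equals $\pm mJ_1(m\sqrt{x^2})/(4\pi\sqrt{x^2})$, where the Bessel function obeys $J_1(y)=O(y^{-1/2})$. Hence $\Ecal(h,f_{t'})=O(t'^{-3/2})$. The right side of \eqref{eq:cook} is therefore $O(r^{-1/2})$ uniformly in $t\geq0$, which proves Lemma~\ref{lem:incoming} for Weyl generators.

\end{document}
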